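\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\F}{{}_2F_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[M\"obius invariant spaces on the complexified ball]{M\"obius invariant spaces on the bidisk and the complexified ball -- spectral synthesis and maximal domains}
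\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all closed M\"obius invariant spaces of holomorphic functions on $\B\times\B$, where $\B$ is the unit ball of $\C^n$. Heins, Moucha and Roth have done this for $n=1$ and for subspaces of a single eigenspace of the invariant Laplacian. We remove both restrictions. Every invariant subspace is spanned by generalized eigenfunctions, and the multiplicities which occur are characterized by local inequalities and a sharp density condition. Every proper invariant subspace has one of four maximal domains of existence, and a Runge--type approximation property decides which one. Finally, we show that balls are the only bounded symmetric domains for which this kind of spectral synthesis holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the open unit ball of $\C^n$, $n\ge1$, and write $z\cdot w=\sum z_jw_j$. Polarizing the invariant Laplacian of $\B$ gives the operator
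\[
\Delta_{zw}=4(1-z\cdot w)\sum_{j,k=1}^n(\delta_{jk}-z_jw_k)\,\partial_{z_j}\partial_{w_k}
\]
on $\B^2:=\B\times\B$. Its natural home is the larger manifold
\[
\Omega:=\big\{([z_0:z],[w_0:w])\in\PP^n\times\PP^n\,:\,z_0w_0\ne z\cdot w\big\}.
\]
This paper describes the closed subspaces of the Fr\'echet space $\HH(\B^2)$ of holomorphic functions on $\B^2$ which are invariant under the automorphisms of $\B$. It also determines how far into $\Omega$ their elements extend.

For $n=1$, Heins, Moucha and Roth \cite{HMR} have classified the invariant subspaces which lie in one eigenspace of $\Delta_{zw}$. They distinguish these spaces by the subdomain of $\Omega$ on which a dense set of their elements is holomorphic, and thereby give a function--theoretic meaning to a theorem of Rudin \cite{Rudin84}. Our first result is a classification in every dimension with no assumption on the spectrum. An invariant subspace may now involve infinitely many eigenvalues with multiplicities, and we say exactly which configurations occur.

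Our second result carries the four Runge--type alternatives of \cite{HMR} over to all proper invariant subspaces and strengthens them. If a dense part of such a space extends to one of the large domains of \cite{HMR}, then \emph{every} element extends to a corresponding invariant domain, and we identify the maximal one.

It is then natural to ask for such a spectral description on every bounded symmetric domain. Our third result shows that none exists in rank at least two. There we construct a non--zero invariant subspace which contains no generalized eigenfunction.

The closest earlier work besides \cite{HMR,Rudin84} is that of Platonov \cite{Pl92,Pl95}, who described the invariant subspaces of $C^k(\B)$ and related spaces of functions of real variables, in the tradition of Schwartz \cite{Schwartz}. The holomorphic problem has a different answer: Example \ref{ex:real} gives a proper invariant subspace of $\HH(\B^2)$ whose restriction to the diagonal is dense in $C(\B)$. The space $\HH(\Omega)$ for $n=1$ is studied in \cite{HMR1,Moucha}.

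\section{Overview and main results}\label{sec:main}

Each $\psi\in\Aut(\B)$ induces the map
\[
T_\psi(z,w):=\big(\psi(z),\overline{\psi(\overline w)}\big)
\]
of $\B^2$. Since $\psi$ is given by a matrix in $\mathrm U(1,n)$, the map $T_\psi$ extends to an automorphism of $\Omega$. By \cite[Section 4.1]{RudinBook} and the identity principle, composition with $T_\psi$ commutes with $\Delta_{zw}$. A \emph{M\"obius invariant subspace} is a closed subspace $Y\subseteq\HH(\B^2)$ such that $F\circ T_\psi\in Y$ for all $F\in Y$ and all $\psi\in\Aut(\B)$. It is \emph{proper} if $Y\neq\HH(\B^2)$. The eigenspaces
\[
X_\lambda:=\{F\in\HH(\B^2):\Delta_{zw}F=\lambda F\}
\]
are examples. We call $\lambda_m:=4m(m+n)$, $m\in\N_0$, the \emph{exceptional eigenvalues}. We need the domains
\begin{gather*}
\Omega_+:=\Omega\cap(\PP^n\times\C^n),\qquad \Omega_-:=\Omega\cap(\C^n\times\PP^n),\\
\Omega_*:=\{(z,w)\in\C^{2n}:z\cdot w\notin[1,\infty)\},\\
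\Xi_+:=\Omega\cap(\PP^n\times\B),\qquad \Xi_-:=\Omega\cap(\B\times\PP^n).
\end{gather*}
The last two are invariant under every $T_\psi$. For a domain $D$ with $\B^2\subseteq D\subseteq\Omega$ we regard $\HH(D)$ as a subspace of $\HH(\B^2)$. Closure and density refer to $\HH(\B^2)$.

The result we set out to improve reads as follows.\footnote{The group in \cite{HMR} is defined so as to contain the swap $(z,w)\mapsto(w,z)$ as well. The swap exchanges $\Omega_+$ and $\Omega_-$, so we read the theorem as a statement about the identity component. In Theorem \ref{thm:A}, the swap invariant spaces are those with $d_{p,q}=d_{q,p}$.}

\begin{theorem}[Heins, Moucha and Roth {\cite[Theorem 2.8]{HMR}}]\label{thm:HMR}
Let $n=1$ and let $Y\ne\{0\}$ be a M\"obius invariant subspace of $X_\lambda$. Then $Y$ is the closure of $X_\lambda\cap\HH(D)$, where $D$ is one of $\Omega$, $\Omega_+$, $\Omega_-$, $\Omega_*$. The first three cases occur only for exceptional $\lambda$. In the last three cases the closure cannot be omitted.
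\end{theorem}

To state our classification, let $H_{p,q}$ be the space of polynomials $h(z,w)$ which are homogeneous of degree $p$ in $z$ and of degree $q$ in $w$ and satisfy $\sum_j\partial_{z_j}\partial_{w_j}h=0$. It is non--zero exactly for $(p,q)\in I$, where $I=\N_0^2$ if $n\ge2$, and $I=\{(p,q)\in\N_0^2:pq=0\}$ if $n=1$. For $\lambda=4\mu(\mu-n)$ put
\begin{equation}\label{eq:phi}
\varphi_{p,q}(\lambda;t):=(1-t)^\mu\,\F(p+\mu,q+\mu;p+q+n;t),\qquad t\in\C\setminus[1,\infty).
\end{equation}
By Euler's transformation this is unchanged under $\mu\mapsto n-\mu$, so it is an entire function of $\lambda$. For $n=1$ the functions $h(z,w)\varphi_{p,q}(\lambda;zw)$, $h\in H_{p,q}$, are the multiples of the Poisson Fourier modes of \cite{HMR}.

A \emph{divisor} is a function $d:\C\to\N_0$. We write $\delta_\lambda$ for the divisor which is $1$ at $\lambda$ and $0$ elsewhere.

\begin{definition}
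Let $\EE$ be the space of entire functions $\Phi$ for which there are $A,C\ge0$ and $0\le b<\pi/2$ with
\begin{equation}\label{eq:E}
|\Phi(4\nu^2-n^2)|\le C\,e^{A|\Re\nu|+b|\Im\nu|},\qquad\nu\in\C.
\end{equation}
A divisor $d$ is \textbf{thin} if some $\Phi\in\EE\setminus\{0\}$ vanishes at each $\lambda$ to order at least $d(\lambda)$. A \textbf{spectral datum} is a family $d=(d_{p,q})_{(p,q)\in I}$ of divisors such that $d_{0,0}$ is thin and
\begin{equation}\label{eq:datum}
0\le d_{p,q}-d_{p+1,q}\le\delta_{\lambda_p},\qquad 0\le d_{p,q}-d_{p,q+1}\le\delta_{\lambda_q}
\end{equation}
whenever the indices involved belong to $I$. We let $Y(d)$ be the closed span of the functions
\begin{equation}\label{eq:gen}
h(z,w)\,\partial_\lambda^j\varphi_{p,q}(\lambda;z\cdot w),\qquad (p,q)\in I,\ h\in H_{p,q},\ \lambda\in\C,\ 0\le j<d_{p,q}(\lambda).
\end{equation}
\end{definition}

\begin{theorem}[Classification of all M\"obius invariant subspaces]\label{thm:A}
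Let $n\ge1$. The map $d\mapsto Y(d)$ is a bijection from the set of spectral data onto the set of proper M\"obius invariant subspaces of $\HH(\B^2)$. Moreover, $Y(d)\subseteq Y(d')$ if and only if $d_{p,q}\le d'_{p,q}$ for all $(p,q)\in I$.
\end{theorem}

\begin{remark}\label{rem:explicit}
Both conditions on a spectral datum are explicit.

(a) If $\lambda$ is not exceptional, then \eqref{eq:datum} says that $d_{p,q}(\lambda)$ does not depend on $(p,q)$. At $\lambda_m$ it says that $d_{p,q}(\lambda_m)$ is constant on each of the blocks into which $I$ is cut by the conditions $p\le m$ or $p>m$, and $q\le m$ or $q>m$. When $p$ or $q$ passes from $m$ to $m+1$, the value drops by $0$ or $1$.

(b) Put $\nu(\lambda):=\frac12\sqrt{\lambda+n^2}$ with $\Re\nu(\lambda)\ge0$. A theorem of Khabibullin implies (see Section \ref{sec:radial}) that a divisor $d$ is thin if and only if $\sum_{|\nu(\lambda)|\le r}d(\lambda)=O(r)$ as $r\to\infty$ and
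\[
\limsup_{a\to\infty}\frac1{\log a}\,\limsup_{r\to\infty}\sum_{r<|\nu(\lambda)|\le ar}d(\lambda)\,\Re\frac1{\nu(\lambda)}<\frac12 .
\]
\end{remark}

We turn to domains of existence. For a spectral datum $d$ consider the conditions
\[
(\mathrm P_+)\quad d_{p,q}\le\sum_{m\ge p}\delta_{\lambda_m}\ \text{ on } I,\qquad\qquad
(\mathrm P_-)\quad d_{p,q}\le\sum_{m\ge q}\delta_{\lambda_m}\ \text{ on } I .
\]

\begin{theorem}[Runge--type approximation vs.\ holomorphic extension]\label{thm:B}
Let $Y=Y(d)$ be a proper M\"obius invariant subspace.
\begin{itemize}
\item[(a)] $Y\cap\HH(\Omega_*)$ is dense in $Y$.
\item[(b)] For either sign the following are equivalent: $(\mathrm P_\pm)$ holds; $Y\cap\HH(\Omega_\pm)$ is dense in $Y$; $Y\cap\HH(\Xi_\pm)$ is dense in $Y$; $Y\subseteq\HH(\Xi_\pm)$.
\item[(c)] The following are equivalent: $(\mathrm P_+)$ and $(\mathrm P_-)$ both hold; $Y\cap\HH(\Omega)$ is dense in $Y$; $Y\subseteq\HH(\Omega)$.
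\item[(d)] Define $D$ by the following four alternatives:
\[
\begin{array}{lll}
(\mathrm E_0)&\text{both conditions hold,}&D=\Omega;\\
(\mathrm E_+)&\text{only $(\mathrm P_+)$ holds,}&D=\Xi_+;\\
(\mathrm E_-)&\text{only $(\mathrm P_-)$ holds,}&D=\Xi_-;\\
(\mathrm{NE})&\text{neither holds,}&D=\B^2.
\end{array}
\]
Then $Y\subseteq\HH(D)$, and $Y\not\subseteq\HH(D')$ for every domain $D'$ with $D\subsetneq D'\subseteq\Omega$.
\end{itemize}
\end{theorem}

Let $X_m^+$, $X_m^-$ and $X_m^0$ be the spaces $Y(d)$ for which $d_{p,q}=\delta_{\lambda_m}$ when $p\le m$, when $q\le m$, and when $p,q\le m$, respectively, and $d_{p,q}=0$ otherwise. The space $X_m^0$ is finite dimensional. For a single eigenvalue we recover Theorem \ref{thm:HMR} and its analogue in all dimensions, which is the holomorphic form of Rudin's list \cite{Rudin84}. Its density statements for $\Omega_\pm$ become equalities for $\Xi_\pm$.

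\begin{corollary}\label{cor:eigen}
If $\lambda$ is not exceptional, then $X_\lambda$ has no M\"obius invariant subspaces except $\{0\}$ and itself. For $\lambda=\lambda_m$ the remaining ones are
\[
X_m^0=X_\lambda\cap\HH(\Omega),\qquad X_m^+=X_\lambda\cap\HH(\Xi_+),\qquad X_m^-=X_\lambda\cap\HH(\Xi_-),
\]
and, if $n\ge2$, the closure of $X_m^++X_m^-$.
\end{corollary}

With infinitely many eigenvalues we obtain a dichotomy of M\"untz type.

\begin{corollary}\label{cor:muntz}
Let $S\subseteq\N_0$ and let $Y$ be the closed span of the spaces $X_m^0$, $m\in S$. If
\[
\limsup_{a\to\infty}\frac1{\log a}\,\limsup_{r\to\infty}\sum_{m\in S,\ r<m\le ar}\frac1m\ \ge\ \frac12,
\]
then $Y=\HH(\B^2)$. Otherwise every function in $Y$ extends holomorphically to $\Omega$.
\end{corollary}

Finally, let $\DD$ be a bounded symmetric domain in its circular realization and put $\DD^*:=\{\overline z:z\in\DD\}$. The identity component $G$ of $\Aut(\DD)$ acts on $\DD\times\DD^*$ by the maps $T_g$, defined as above. Let $\mathbf D$ be the algebra of $G$--invariant differential operators on $\DD$. Call $F\in\HH(\DD\times\DD^*)$ \emph{elementary} if the function $f(z)=F(z,\overline z)$ satisfies $\dim\mathbf Df<\infty$. On the ball, $\mathbf D$ is generated by the Laplacian, so the functions \eqref{eq:gen} are elementary.

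\begin{theorem}[Spectral synthesis characterizes the ball]\label{thm:C}
The following are equivalent.
\begin{itemize}
\item[(i)] $\DD$ has rank one, that is, $\DD$ is a ball.
\item[(ii)] The elementary functions in any closed $G$--invariant subspace of $\HH(\DD\times\DD^*)$ are dense in that subspace.
\item[(iii)] Every non--zero closed $G$--invariant subspace of $\HH(\DD\times\DD^*)$ contains a non--zero elementary function.
\end{itemize}
\end{theorem}

The paper is organized as follows. Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:ladder} expresses M\"obius invariance through ladder operators in one variable. Section \ref{sec:radial} transforms the radial parts of $\Delta_{zw}$ into a second derivative on a strip and finds their invariant subspaces. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

Some remarks on the origin of the methods are in order. The reduction to unitary types and ladder operators is the method of \cite{Rudin84,HMR}, and Platonov's work also proceeds type by type. We claim no novelty for this algebraic part. The transformation in Section \ref{sec:radial} is a holomorphic version of Koornwinder's fractional integrals \cite{Koornwinder}; see also \cite{DL}. Synthesis on the strip is a theorem of Krasichkov-Ternovskii \cite{KT}, who also studied analytic continuation of invariant subspaces in one variable \cite{KT2}. The domains $\B^2$ and $\Xi_\pm$ occur in Kr\"otz's work \cite{Kroetz} on domains of holomorphy of irreducible unitary representations. The failure of synthesis in several variables was discovered by Gurevich \cite{Gurevich}, and was transferred to smooth functions on symmetric spaces by Berenstein and Gay \cite{BG}. Section \ref{sec:C} follows their line of thought, with an explicit example suited to the holomorphic setting. We do not treat non--Hermitian symmetric spaces.

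\section{Notation and preliminaries}\label{sec:prelim}

We write $\D$ for the unit disk, $\|F\|_Q$ for the supremum of $|F|$ on $Q$, and $e_1$ for the first unit vector. Throughout,
\[
t=z\cdot w,\qquad s=\frac t{t-1},\qquad u=\frac z{1-t}.
\]
The map $t\mapsto s$ takes $\D$ conformally onto $\Pi:=\{\Re s<1/2\}$. The coordinates $(u,w)$ identify $\Omega_+$ with $\C^n\times\C^n$ and $\Xi_+$ with $\C^n\times\B$, and $s=-u\cdot w$. The hypergeometric identities we use can be found in \cite[Chapter 15]{DLMF}.

We rely on two theorems about exponentials. The second extends work of Malliavin and Rubel \cite{MR}. It is needed only for Remark \ref{rem:explicit}(b), Corollary \ref{cor:muntz} and Example \ref{ex:real}.

\begin{theorem}[Krasichkov-Ternovskii \cite{KT}]\label{thm:KT}
Let $U\subseteq\C$ be an unbounded convex domain. Every closed subspace of $\HH(U)$ which is invariant under differentiation is the closed span of the functions $\tau^ke^{\nu\tau}$ it contains.
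\end{theorem}

\begin{theorem}[Khabibullin; see {\cite{Kh}, \cite[Theorem 1.1]{KKS}}]\label{thm:Kh}
Let $U$ be an open horizontal strip of width $\beta$ and let $Z$ be a sequence in $\C$. The functions $\tau^ke^{\nu\tau}$, where $\nu\in Z$ and $k$ is less than the multiplicity of $\nu$ in $Z$, fail to span a dense subspace of $\HH(U)$ if and only if $Z$ has $O(r)$ terms in $\{|\nu|\le r\}$ and
\[
\limsup_{a\to\infty}\frac1{\log a}\,\limsup_{r\to\infty}\ \max_{\pm}\sum_{\nu\in Z,\ r<|\nu|\le ar}\max\Big\{0,\pm\Re\frac1\nu\Big\}<\frac\beta{2\pi}.
\]
\end{theorem}

The group $K=\mathrm U(n)$ acts by $T_k(z,w)=(kz,\overline kw)$. By \cite[Sections 12.1 and 12.2]{RudinBook}, the spaces $H_{p,q}$, $(p,q)\in I$, are irreducible and pairwise inequivalent. Their elements are determined by their values at the points $(\xi,\overline\xi)$ with $|\xi|=1$. Every polynomial is a finite sum of terms $h\,t^j$ with $h$ in some $H_{p,q}$.

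Let $\pi_{p,q}$ be the projection onto the isotypic component of type $H_{p,q}$, obtained by integrating over $K$ against the conjugate character. It acts continuously on $\HH(D)$ for each $K$--invariant domain $D$. Polynomials are dense in $\HH(\B^2)$, so no other types occur. By the Peter--Weyl theorem, a closed $K$--invariant subspace $Y$ contains the spaces $\pi_{p,q}Y$ and is their closed span.

For a subspace $V\subseteq\HH(\D)$ we write $H_{p,q}\otimes V$ for the span of the functions $h(z,w)f(t)$ with $h\in H_{p,q}$ and $f\in V$.

\begin{lemma}\label{lem:types}
Let $h_1,\dots,h_N$ be a basis of $H_{p,q}$. Then $(f_i)\mapsto\sum h_if_i(t)$ is a topological isomorphism from $\HH(\D)^N$ onto $\pi_{p,q}\HH(\B^2)$. Every $K$--invariant subspace of $\pi_{p,q}\HH(\B^2)$ has the form $H_{p,q}\otimes V$.
\end{lemma}

\begin{proof}
The map is continuous and injective. If $F=\pi_{p,q}F$, then the homogeneous expansion of $F$ has the form $\sum_j g_jt^j$ with $g_j\in H_{p,q}$. Cauchy's estimates on the disks $\zeta\mapsto(\zeta\xi,\zeta\overline\xi)$ give
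\[
\max_{|\xi|=1}|g_j(\xi,\overline\xi)|=O(\rho^{-2j})\quad\text{for each }\rho<1.
\]
Expanding $g_j$ in the basis, we find $F=\sum h_if_i(t)$ with $f_i\in\HH(\D)$. The open mapping theorem gives the first claim. The second holds because, by irreducibility, the operators $h\mapsto h\circ T_k$ span all endomorphisms of $H_{p,q}$.
\end{proof}

A closed $K$--invariant subspace $Y$ is therefore determined by the closed subspaces $Y_{p,q}\subseteq\HH(\D)$ for which $\pi_{p,q}Y=H_{p,q}\otimes Y_{p,q}$.

\section{Homogeneous eigenfunctions and the M\"obius group}\label{sec:ladder}

Fix $(p,q)\in I$ and put $c:=p+q+n$. For $h\in H_{p,q}$, Euler's identity gives $\Delta_{zw}(hf(t))=h\,(L_{p,q}f)(t)$, where
\[
L_{p,q}f:=4(1-t)\big[t(1-t)f''+(c-(p+q+1)t)f'-pqf\big].
\]
The substitution $f=(1-t)^\mu g$ turns $L_{p,q}f=\lambda f$ into a hypergeometric equation. Its only solution which is holomorphic at $0$ with $f(0)=1$ is $f=\varphi_{p,q}(\lambda;\cdot)$, and $f(0)=0$ forces $f=0$. Differentiation in $\lambda$ gives
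\[
(L_{p,q}-\lambda)\partial_\lambda^j\varphi_{p,q}=j\,\partial_\lambda^{j-1}\varphi_{p,q}.
\]
Hence the kernel of $(L_{p,q}-\lambda)^k$ in $\HH(\D)$ is the $k$--dimensional space
\[
R_{p,q}(\lambda,k):=\operatorname{span}\{\partial_\lambda^j\varphi_{p,q}(\lambda;\cdot):0\le j<k\}.
\]
The spaces $R_{p,q}(\lambda,k)$, $0\le k\le\infty$, are the only $L_{p,q}$--invariant subspaces of $R_{p,q}(\lambda,\infty)$.

Pfaff's transformation yields
\begin{equation}\label{eq:pfaff}
\varphi_{p,q}(\lambda;t)=(1-s)^p\,\F(p+\mu,p+n-\mu;c;s).
\end{equation}
Since $1-s=1/(1-t)$, it follows that
\begin{equation}\label{eq:uw}
h(z,w)\varphi_{p,q}(\lambda;t)=h(u,w)\,\F(p+\mu,p+n-\mu;c;-u\cdot w).
\end{equation}

We now introduce the operators
\[
D_j^+:=\partial_{z_j}-w_j\sum_kw_k\partial_{w_k},\qquad D_j^-:=\partial_{w_j}-z_j\sum_kz_k\partial_{z_k}.
\]

\begin{lemma}\label{lem:lie}
A closed $K$--invariant subspace $Y$ is M\"obius invariant if and only if it is invariant under all $D_j^\pm$.
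\end{lemma}

\begin{proof}
For $a\in\C^n$ the vector field $a-(z\cdot\overline a)z$ generates a one--parameter group $(\psi_x)_{x\in\R}$ in $\Aut(\B)$. These groups and $K$ generate $\Aut(\B)$. In $\HH(\B^2)$ we have
\[
\frac d{dx}\Big|_{x=0}F\circ T_{\psi_x}=\sum_j(a_jD_j^++\overline{a_j}D_j^-)F .
\]
This proves necessity. It also shows that the $D_j^\pm$ commute with $\Delta_{zw}$.

Conversely, let $F\in Y$ and let $\ell$ be a continuous functional which annihilates $Y$. Since $\ell$ is given by a measure with compact support, $x\mapsto\ell(F\circ T_{\psi_x})$ is real analytic on $\R$. All its derivatives vanish at $0$, so it vanishes identically. The Hahn--Banach theorem gives $F\circ T_{\psi_x}\in Y$.
\end{proof}

If $(p,q)$ and $(p+1,q)$ both lie in $I$, we define
\[
A_pf:=(1-t)f'-pf,\qquad B_{p,q}f:=f+\frac t{p+q+n}\,A_qf .
\]
Multiplying out gives
\begin{equation}\label{eq:BA}
4c\,B_{p,q}A_p=L_{p,q}-\lambda_p .
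\end{equation}

\begin{lemma}[Ladder operators]\label{lem:ladder}
A closed $K$--invariant subspace $Y$ is M\"obius invariant if and only if
\begin{equation}\label{eq:ladder}
A_pY_{p,q}\subseteq Y_{p+1,q},\quad B_{p,q}Y_{p+1,q}\subseteq Y_{p,q}\qquad\text{whenever }(p,q),(p+1,q)\in I,
\end{equation}
and the same holds for the family $(Y_{q,p})$ with the two indices interchanged. Moreover,
\begin{equation}\label{eq:shift}
A_p\varphi_{p,q}=\frac{\lambda-\lambda_p}{4c}\,\varphi_{p+1,q},\qquad B_{p,q}\varphi_{p+1,q}=\varphi_{p,q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in H_{p,q}$. Direct differentiation gives $D_j^-(hf)=(\partial_{w_j}h)f+z_jh\,A_pf$. Put
\[
h_j:=z_jh-\frac{t\,\partial_{w_j}h}{c-1},
\]
where terms containing $\partial_{w_j}h$ are omitted if $q=0$. The operator $\sum_i\partial_{z_i}\partial_{w_i}$ sends $z_jh$ to $\partial_{w_j}h$, and it sends $t\,\partial_{w_j}h$ to $(c-1)\partial_{w_j}h$. Thus $h_j\in H_{p+1,q}$, and
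\begin{equation}\label{eq:Dminus}
D_j^-(hf)=h_j\,A_pf+(\partial_{w_j}h)\,B_{q-1,p}f .
\end{equation}
The two terms have the types $(p+1,q)$ and $(p,q-1)$. For $h=z_1^pw_n^q$ we have $h_1\ne0$ if $(p+1,q)\in I$, and $\partial_{w_n}h\ne0$ if $q\ge1$. Therefore $Y$ is invariant under all $D_j^-$ if and only if
\[
A_pY_{p,q}\subseteq Y_{p+1,q}\quad\text{and}\quad B_{q-1,p}Y_{p,q}\subseteq Y_{p,q-1}
\]
for all admissible indices. Interchanging $z$ and $w$ gives the conditions for $D_j^+$. Together with Lemma \ref{lem:lie}, this proves the first assertion.

Since $D_j^-$ commutes with $\Delta_{zw}$, formula \eqref{eq:Dminus} shows that $A_p\varphi_{p,q}$ is a multiple of $\varphi_{p+1,q}$. The differential equation gives $\partial_t\varphi_{p,q}(\lambda;0)=(\lambda/4+pq)/c$. Evaluation at $t=0$ now yields the first formula in \eqref{eq:shift}. The second follows from the first and \eqref{eq:BA} for $\lambda\ne\lambda_p$, and then by continuity.
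\end{proof}

\section{Spectral synthesis for the radial operators}\label{sec:radial}

Let $\Sigma:=\{\tau\in\C:|\Im\tau|<\pi/2\}$, and let $\HH_e(\Sigma)$ be the space of even functions in $\HH(\Sigma)$. By Runge's theorem the even polynomials are dense in $\HH_e(\Sigma)$. Hence the functions $\cosh\nu\tau$, $\nu\in\C$, also span a dense subspace.

For $\alpha,\beta>0$ let $M_{\alpha,\beta}$ be the operator which multiplies the $k$--th Taylor coefficient at $0$ by $(\alpha)_k/(\beta)_k$. If $\beta>\alpha$, then
\begin{equation}\label{eq:euler}
M_{\alpha,\beta}g(s)=\frac{\Gamma(\beta)}{\Gamma(\alpha)\Gamma(\beta-\alpha)}\int_0^1g(xs)\,x^{\alpha-1}(1-x)^{\beta-\alpha-1}\,dx
\end{equation}
is an average of $g$ over the segment $[0,s]$. Also,
\[
M_{\beta+1,\beta}=1+\beta^{-1}s\,\partial_s,\qquad M_{\alpha,\beta}=M_{\gamma,\beta}M_{\alpha,\gamma}.
\]
Taking $\gamma=\beta+N$ with a large integer $N$, we see that every $M_{\alpha,\beta}$ is continuous on $\HH(\Pi)$. Its inverse is $M_{\beta,\alpha}$.

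\begin{proposition}[Transmutation]\label{prop:T}
For each $(p,q)\in I$ there is a topological isomorphism $\mathcal T:\HH_e(\Sigma)\to\HH(\D)$ such that
\[
\mathcal T(\cosh\nu\tau)=\varphi_{p,q}(4\nu^2-n^2;\cdot)\quad(\nu\in\C),\qquad \mathcal T\circ(4\partial_\tau^2-n^2)=L_{p,q}\circ\mathcal T .
\]
\end{proposition}

\begin{proof}
The function $s=(1-\cosh\tau)/2$ maps $\Sigma$ onto $\Pi$, and its fibres are the sets $\{\tau,-\tau\}$. It identifies $\HH_e(\Sigma)$ with $\HH(\Pi)$, and hence with $\HH(\D)$. Under this identification $\cosh\nu\tau=\F(\nu,-\nu;\frac12;s)$. Put $a:=p+n/2$ and
\[
\mathcal T:=(1-s)^p\circ M_{a,c}\circ(1-s)^{-a}\circ M_{1/2,a}.
\]
Each factor is an automorphism of $\HH(\Pi)$. By Euler's transformation,
\[
M_{1/2,a}\cosh\nu\tau=\F(\nu,-\nu;a;s)=(1-s)^a\,\F(a+\nu,a-\nu;a;s).
\]
Hence $\mathcal T(\cosh\nu\tau)=(1-s)^p\,\F(a+\nu,a-\nu;c;s)$, which is \eqref{eq:pfaff} for $\mu=n/2+\nu$. The intertwining relation holds on the functions $\cosh\nu\tau$, and so it holds everywhere.
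\end{proof}

\begin{lemma}\label{lem:dual}
The map which sends a continuous functional $\ell$ on $\HH(\D)$ to the function $\widehat\ell(\lambda):=\ell(\varphi_{p,q}(\lambda;\cdot))$ is a bijection onto $\EE$. Given $A$ and $b<\pi/2$, there are $C_0>0$ and a compact set $Q\subset\D$ such that \eqref{eq:E} for $\Phi=\widehat\ell$ implies $|\ell(f)|\le C_0C\|f\|_Q$ for all $f\in\HH(\D)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:T} we may work on $\HH_e(\Sigma)$ and with $\ell(\cosh\nu\tau)$. Injectivity follows from density. The bound \eqref{eq:E} holds because every compact subset of $\Sigma$ lies in a rectangle $\{|\Re\tau|\le A,\ |\Im\tau|\le b\}$ with $b<\pi/2$.

Conversely, suppose that $\phi(\nu)=\Phi(4\nu^2-n^2)$ satisfies \eqref{eq:E}. The Borel transform $\widetilde\phi$ of $\phi$ is holomorphic outside this rectangle. Let $\Gamma\subset\Sigma$ be the boundary of the rectangle enlarged by a small $\eps$ on each side. The Laplace integrals along the four half axes give $|\widetilde\phi|\le C/\eps$ on $\Gamma$. P\'olya's representation \cite[Section 5.3]{Boas} and the evenness of $\phi$ give
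\[
\phi(\nu)=\frac1{2\pi i}\int_\Gamma\cosh(\nu\tau)\,\widetilde\phi(\tau)\,d\tau .
\]
This integral defines the required functional and yields the estimate.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:explicit}(b)]
Let $Z$ be the symmetric sequence obtained by pulling $d$ back under $\nu\mapsto4\nu^2-n^2$. As in the last proof, the exponential system of $Z$ is incomplete in $\HH(\Sigma)$ if and only if some entire $\phi\not\equiv0$ vanishes on $Z$ and is bounded by the right--hand side of \eqref{eq:E} with some $b<\pi/2$. We may assume $\phi$ even, by passing to the even part of $\phi$ or of $\nu\phi$. So incompleteness is equivalent to thinness of $d$. Now apply Theorem \ref{thm:Kh} with $\beta=\pi$.
\end{proof}

For a divisor $d$ let $V_{p,q}(d)$ be the closed span in $\HH(\D)$ of the spaces $R_{p,q}(\lambda,d(\lambda))$, $\lambda\in\C$.

\begin{proposition}\label{prop:radial}
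The closed $L_{p,q}$--invariant subspaces $V\ne\HH(\D)$ are exactly the spaces $V_{p,q}(d)$ with $d$ thin. For thin $d$ and every $\lambda\in\C$,
\begin{equation}\label{eq:exact}
V_{p,q}(d)\cap R_{p,q}(\lambda,\infty)=R_{p,q}(\lambda,d(\lambda)).
\end{equation}
\end{proposition}

\begin{proof}
Let $V\neq\HH(\D)$ be closed and invariant. Then $U:=\mathcal T^{-1}V$ is closed and invariant under $\partial_\tau^2$. Writing $g_e$ for the even part of $g$, put
\[
W:=\{g\in\HH(\Sigma):g_e\in U\text{ and }(g')_e\in U\}.
\]
This space is closed and invariant under differentiation. It contains $U$, and $g\mapsto g_e$ maps it onto $U$. By Theorem \ref{thm:KT}, the even parts of the functions $\tau^ke^{\nu\tau}\in W$ span a dense subspace of $U$. Each of them is annihilated by a power of $\partial_\tau^2-\nu^2$. Hence $V$ is the closed span of the spaces $V\cap R_{p,q}(\lambda,\infty)$.

Each of these spaces equals $R_{p,q}(\lambda,d(\lambda))$ for some $d(\lambda)\le\infty$. Choose $\ell\ne0$ annihilating $V$. Then $\widehat\ell\in\EE\setminus\{0\}$ vanishes at each $\lambda$ to order at least $d(\lambda)$. So $d$ is finite and thin, and $V=V_{p,q}(d)$.

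Conversely, let $d$ be thin and fix $\lambda$. Clearly $V_{p,q}(d)$ is invariant. If a function in $\EE$ is divided by a polynomial and the quotient is entire, then the quotient lies in $\EE$. So there is $\Phi\in\EE$ which vanishes to order at least $d$ everywhere and to order exactly $d(\lambda)$ at $\lambda$. The functional $\ell$ with $\widehat\ell=\Phi$ annihilates $V_{p,q}(d)$, but not $\partial_\lambda^{d(\lambda)}\varphi_{p,q}(\lambda;\cdot)$. This proves \eqref{eq:exact}, and in particular $V_{p,q}(d)\ne\HH(\D)$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}: invariant subspaces}\label{sec:A}

Differentiating \eqref{eq:shift} with respect to $\lambda$, we obtain for $k\ge1$
\begin{equation}\label{eq:roots}
\begin{aligned}
A_pR_{p,q}(\lambda,k)&=R_{p+1,q}\big(\lambda,k-\delta_{\lambda_p}(\lambda)\big),\\
B_{p,q}R_{p+1,q}(\lambda,k)&=R_{p,q}(\lambda,k).
\end{aligned}
\end{equation}
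Since $L_{p,q}=L_{q,p}$ and $\varphi_{p,q}=\varphi_{q,p}$, the same relations hold in the second index.

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{Step 1: every proper invariant subspace has the form $Y(d)$.} Let $Y$ be M\"obius invariant. For each $(p,q)\in I$, at least one of $(p+1,q)$ and $(p,q+1)$ lies in $I$. By Lemma \ref{lem:ladder} and \eqref{eq:BA}, the space $Y_{p,q}$ is therefore $L_{p,q}$--invariant. Define $d_{p,q}(\lambda)\in\N_0\cup\{\infty\}$ by
\[
Y_{p,q}\cap R_{p,q}(\lambda,\infty)=R_{p,q}(\lambda,d_{p,q}(\lambda)).
\]
By \eqref{eq:ladder} and \eqref{eq:roots},
\[
d_{p,q}-\delta_{\lambda_p}\le d_{p+1,q}\le d_{p,q},
\]
and likewise in the second index.

By Proposition \ref{prop:radial}, for each $(p,q)$ there are two possibilities. Either $Y_{p,q}=\HH(\D)$ and $d_{p,q}\equiv\infty$, or $d_{p,q}$ is thin and $Y_{p,q}=V_{p,q}(d_{p,q})$. The inequalities show that if the first possibility occurs for one index, then it occurs for all, and $Y=\HH(\B^2)$. So if $Y$ is proper, then $d$ is a spectral datum and $Y=Y(d)$.

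\emph{Step 2: every spectral datum occurs exactly once.} Let $d$ be a spectral datum. All $d_{p,q}$ are thin, since $d_{p,q}\le d_{0,0}$. The space $Y(d)$ is closed and $K$--invariant. By Lemma \ref{lem:types} and the continuity of $\pi_{p,q}$,
\[
Y(d)_{p,q}=V_{p,q}(d_{p,q}).
\]
Now \eqref{eq:datum}, \eqref{eq:roots} and the continuity of the ladder operators give the inclusions in Lemma \ref{lem:ladder}. Hence $Y(d)$ is M\"obius invariant. By \eqref{eq:exact} it is proper, it determines $d$, and $Y(d)\subseteq Y(d')$ implies $d_{p,q}\le d'_{p,q}$ for all $(p,q)$. The converse implication is obvious.
\end{proof}

Note that $X_\lambda=Y(d)$ for the datum with $d_{p,q}=\delta_\lambda$ for all $(p,q)$.

\section{Proof of Theorem \ref{thm:B}: maximal domains of existence}\label{sec:B}

The main point is to pass from approximation to extension. The next lemma bounds the components of a sum of eigenfunctions. It is essential that the constant $C$ does not depend on the compact set.

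\begin{lemma}\label{lem:gap}
Let $S\subseteq\N_0$ be such that $\sum_{m\in S}\delta_{\lambda_m}$ is thin. There is $C\ge1$ with the following property. For each $r<1$ there is a compact set $Q_r\subset\B^2$ such that
\[
\max_{|z|\le r}|F_m(z,\overline z)|\le C^{m+1}\|F\|_{Q_r},\qquad m\in S,
\]
for every finite sum $F=\sum_{k\in S}F_k$ with $F_k\in X_{\lambda_k}$.
\end{lemma}

\begin{proof}
Put $\nu_k:=k+n/2$, so that $\lambda_k=4\nu_k^2-n^2$. There is an even entire function $\phi\not\equiv0$ which vanishes at $\nu_k$ for all $k\in S$ and is bounded by the right--hand side of \eqref{eq:E}. After dividing by a power of $\nu^2$ and by a constant, we may assume $\phi(0)=1$. Fix $m\in S$ and put $R:=\nu_m\ge1/2$. The constants below do not depend on $m$.

Let $\phi_R(\nu):=\phi(\nu)/\prod(1-\nu/a)$, where the product runs over the zeros $a$ of $\phi$ with $|a|\le2R$, counted with multiplicity. This function is even and entire. For $|\nu|\ge4R$ we have $|\phi_R|\le|\phi|$. By the maximum principle, $|\phi_R|\le e^{C_1R}$ for $|\nu|\le4R$. The function $C_1R-\log|\phi_R|$ is non--negative and harmonic for $|\nu|\le2R$, and it equals $C_1R$ at $0$. Harnack's inequality gives
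\[
|\phi_R(R)|\ge e^{-2C_1R}.
\]

Next let $N:=2m+n=2R$ and
\[
q_m(\nu):=\prod_{0\le k\le N,\ k\ne m}\frac{\nu^2-\nu_k^2}{\nu_m^2-\nu_k^2}.
\]
Here $\nu_k\le3R$ and $\nu_m+\nu_k\ge R$, while
\[
\prod_{k\ne m}|\nu_m-\nu_k|=m!\,(N-m)!\ge2^{-N}N!\ge(R/e)^N.
\]
So for every $\eps>0$,
\[
|q_m(\nu)|\le e^{2R}\,(3+|\nu|/R)^{4R}\le e^{C_\eps R+\eps|\nu|}.
\]
Choose $\eps$ with $b+\eps<\pi/2$. The even function $\phi_m:=q_m\phi_R/\phi_R(R)$ satisfies $\phi_m(\nu_k)=\delta_{mk}$ for $k\in S$, and
\[
|\phi_m(\nu)|\le C_2^{m+1}e^{(A+\eps)|\Re\nu|+(b+\eps)|\Im\nu|}.
\]

Apply Lemma \ref{lem:dual} with $p=q=0$ and compose the resulting functional with $\pi_{0,0}$. We obtain functionals $\ell_m$ on $\HH(\B^2)$ and a compact set $Q\subset\B^2$, independent of $m$, such that $|\ell_m(F)|\le C^{m+1}\|F\|_Q$. For $H\in X_{\lambda_k}$ we have $\pi_{0,0}H=H(0,0)\,\varphi_{0,0}(\lambda_k;t)$, and so $\ell_m(H)=\delta_{mk}H(0,0)$ if $k\in S$. Therefore
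\[
\ell_m(F\circ T_\psi)=F_m\big(\psi(0),\overline{\psi(0)}\big).
\]
It remains to take for $Q_r$ the union of the sets $T_\psi(Q)$ with $|\psi(0)|\le r$, which is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The functions \eqref{eq:gen} are holomorphic on $\Omega_*$. This proves (a). By symmetry it suffices to prove (b) for the sign $+$. Since $\Xi_+\subseteq\Omega_+$, this is done in Steps 1 to 3.

\medskip
\emph{Step 1: $(\mathrm P_+)$ implies that $Y\cap\HH(\Omega_+)$ is dense.} Under $(\mathrm P_+)$ the generators \eqref{eq:gen} have the form $h\,\varphi_{p,q}(\lambda_m;t)$ with $p\le m$. Take $\mu=-m$ in \eqref{eq:uw}. The hypergeometric series terminates at degree $m-p$. So each generator is a polynomial in $(u,w)$, of degree at most $m$ in $u$.

\medskip
\emph{Step 2: if $Y\cap\HH(\Xi_+)$ is dense, then $(\mathrm P_+)$ holds.} Fix $p$. By Lemma \ref{lem:types}, $\pi_{p,0}(Y\cap\HH(\Xi_+))=H_{p,0}\otimes V$ with $V$ dense in $Y_{p,0}$. Let $f\in V$ and define $g(s):=(1-t)^pf(t)$. Then $z_1^pf(t)=u_1^p\,g(-u\cdot w)$ extends to $\C^n\times\B$. Setting $w=e_1/2$ and $u=-2se_1$ shows that $g$ is entire.

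By \eqref{eq:pfaff}, for $m\ge p$ the function $(1-t)^p\varphi_{p,0}(\lambda_m;t)$ is a non--zero multiple of the Jacobi polynomial $P_{m-p}^{(p+n-1,\,p)}(1-2s)$. An entire function is the sum of its Jacobi series, and on compact sets the terms decay faster than any geometric sequence \cite[Theorems 8.21.7 and 9.1.1]{Szego}. Hence
\[
f=\sum_{m\ge p}f_m,\qquad f_m\in R_{p,0}(\lambda_m,1),\qquad \|f_m\|_Q^{1/m}\to0\ \text{ for every compact }Q\subset\D.
\]
Let $\ell$ annihilate $Y_{p,0}$. Applying $\ell$ to $(L_{p,0}+n^2)^kf\in Y_{p,0}$ gives $\sum_m\ell(f_m)(m+n/2)^{2k}=0$ for all $k\ge0$. So all derivatives of the entire function
\[
\sum_m\ell(f_m)\cosh\big((m+n/2)\tau\big)
\]
vanish at $0$. This is a Laurent series in $e^{\tau/2}$, and we conclude that $\ell(f_m)=0$ for all $m$. Thus $f_m\in Y_{p,0}$.

It follows that $Y_{p,0}$ is the closed span of those $\varphi_{p,0}(\lambda_m;\cdot)$, $m\ge p$, which it contains. By \eqref{eq:exact}, $d_{p,0}\le\sum_{m\ge p}\delta_{\lambda_m}$. Since $d_{p,q}\le d_{p,0}$, this is $(\mathrm P_+)$.

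\medskip
\emph{Step 3: $(\mathrm P_+)$ implies $Y\subseteq\HH(\Xi_+)$.} Write $d_{0,0}=\sum_{m\in S}\delta_{\lambda_m}$. Let $Y_0$ be the linear span of the functions $H\circ T_\psi$, where $H$ is a generator \eqref{eq:gen} and $\psi\in\Aut(\B)$. This space is dense in $Y$ and invariant under all $T_\psi$. By Step 1 and the invariance of $\Xi_+$, each $F\in Y_0$ is a finite sum $\sum_{m\in S}F_m$ with $F_m\in X_m^+\cap\HH(\Xi_+)$.

We have $\pi_{p,0}F_m=h_p(z)\varphi_{p,0}(\lambda_m;t)$ with $h_p\in H_{p,0}$, and $h_p=0$ for $p>m$. Restriction to $w=0$ gives
\[
F_m(z,0)=\sum_{p\le m}h_p(z).
\]
For $p\le m$ the polynomial $\F(p-m,-m;p+n;t)$ has non--negative coefficients. So \eqref{eq:phi} with $\mu=-m$ gives
\[
\varphi_{p,0}(\lambda_m;r^2)\ge(1-r^2)^{-m},\qquad 0\le r<1.
\]
Let $\|\cdot\|_2$ be the $L^2$ norm for the normalized measure on $\partial\B$. On the orbit $\{(r\xi,r\overline\xi):|\xi|=1\}$ the operator $\pi_{p,0}$ is an orthogonal projection. Lemma \ref{lem:gap} therefore yields
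\[
r^p(1-r^2)^{-m}\|h_p\|_2\le C^{m+1}\|F\|_{Q_r}.
\]
Moreover, $|h_p(z)|\le(\dim H_{p,0})^{1/2}|z|^p\|h_p\|_2$ and $\dim H_{p,0}\le(p+1)^n$. For $\rho\ge1$ and $r\ge1/2$ we obtain
\begin{equation}\label{eq:slice}
\max_{|z|\le\rho}|F_m(z,0)|\le C(m+1)^{n+1}\big[2C\rho(1-r^2)\big]^m\|F\|_{Q_r}.
\end{equation}
As $C$ does not depend on $r$, the bracket can be made arbitrarily small.

Every point of $\Xi_+$ has the form $T_\psi(z,0)$ with $z\in\C^n$. For the points of a compact set $L\subset\Xi_+$, we can take $z$ in a bounded set and $\psi$ in a compact set. Apply \eqref{eq:slice} to $F\circ T_\psi\in Y_0$. We find that for each such $L$ and each $\eps>0$ there are $C'$ and a compact set $Q'\subset\B^2$ with
\begin{equation}\label{eq:apriori}
\|F_m\|_L\le C'\eps^m\|F\|_{Q'},\qquad F\in Y_0,\ m\in S.
\end{equation}
Summing with $\eps=1/2$ gives $\|F\|_L\le2C'\|F\|_{Q'}$. Hence a sequence in $Y_0$ which converges in $\HH(\B^2)$ also converges in $\HH(\Xi_+)$. This proves $Y\subseteq\HH(\Xi_+)$ and completes (b).

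\medskip
\emph{Step 4: proof of (c).} If $Y\cap\HH(\Omega)$ is dense, then both conditions hold by (b). Conversely, assume both. Then the components $F_m$ in Step 3 lie in $X_m^0$. By \eqref{eq:phi} with $\mu=-m$,
\[
F_m=(1-t)^{-m}P(z,w),
\]
where $P$ is a polynomial of degree at most $m$ in $z$ and at most $m$ in $w$. In homogeneous coordinates, $F_m$ is a form of bidegree $(m,m)$ divided by $(z_0w_0-z\cdot w)^m$. So $F_m\in\HH(\Omega)$.

Fix a closed polydisk $L_0\subset\B^2$ centered at the origin. The polynomial $P$ has at most $(m+1)^{2n}$ coefficients, and Cauchy's estimates bound each of them by $C_3^{m+1}\|F_m\|_{L_0}$. Hence for each compact $L\subset\Omega$ there is $C_L$, independent of $m$, with $\|F_m\|_L\le C_L^{m+1}\|F_m\|_{L_0}$. Combine this with \eqref{eq:apriori} for $L_0$ and $\eps=1/(2C_L)$. As in Step 3 we conclude that $Y\subseteq\HH(\Omega)$. The remaining implication is trivial.

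\medskip
\emph{Step 5: proof of (d).} Only maximality is left, and there is nothing to prove in case $(\mathrm E_0)$. Suppose that $(\mathrm P_-)$ fails. Since $d_{p,q}\le d_{0,q}$, there are $q$ and $\lambda$ with $d_{0,q}(\lambda)>\sum_{m\ge q}\delta_{\lambda_m}(\lambda)$. By \eqref{eq:datum}, $d_{0,k}(\lambda)\ge1$ for all $k\ge0$.

In the variable $s$, formula \eqref{eq:pfaff} gives $\varphi_{0,k}=M_{n,n+k}\varphi_{0,0}$. By \eqref{eq:euler}, the functions $\varphi_{0,k}(\lambda;\cdot)$ are locally bounded on $\D$, uniformly in $k$. So
\[
H(z,w):=\sum_{k\ge0}w_1^k\,\varphi_{0,k}(\lambda;t)
\]
converges in $\HH(\B^2)$ and belongs to $Y$. It satisfies $H(0,w)=1/(1-w_1)$.

In case (NE), a domain $D'\supsetneq\B^2$ contains a boundary point of $\B^2$. Being open, it contains a point of $\B\times\partial\B$ or of $\partial\B\times\B$. By symmetry we may assume the former. This point equals $T_\psi(0,e_1)$ for some $\psi$, and $H\circ T_\psi^{-1}\in Y$ is unbounded near it.

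In case $(\mathrm E_+)$ we have $\lambda=\lambda_m$ for some $m$. By Steps 1 and 3, $H$ is a polynomial in $u$ of degree at most $m$ for each $w\in\B$. A domain $D'\supsetneq\Xi_+$ contains a point with coordinates $(u_0,w_0)\in\C^n\times\partial\B$. By $K$--invariance we may assume $w_0=e_1$. Suppose that $H$ were bounded near this point. All norms on the space of polynomials of degree at most $m$ are equivalent, so $H(0,w)$ would be bounded near $e_1$. This is false. Case $(\mathrm E_-)$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:eigen} and \ref{cor:muntz}]
The invariant subspaces of $X_\lambda$ correspond to the data with $d_{p,q}\le\delta_\lambda$. Remark \ref{rem:explicit}(a) gives the list in Corollary \ref{cor:eigen}; for $n=1$ the block $p,q>m$ is empty. By Theorem \ref{thm:B}, $X_m^\pm\subseteq\HH(\Xi_\pm)$. Conversely, the closure of $X_{\lambda_m}\cap\HH(\Xi_\pm)$ is M\"obius invariant and satisfies $(\mathrm P_\pm)$, so it lies in $X_m^\pm$. The same argument applies to $\Omega$ and $X_m^0$.

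By Remark \ref{rem:explicit}(b), the inequality in Corollary \ref{cor:muntz} says that $\sum_{m\in S}\delta_{\lambda_m}$ is not thin. In that case $Y$ cannot be proper, by Theorem \ref{thm:A}. Otherwise $Y=Y(d)$, where $d_{p,q}$ is the sum of the $\delta_{\lambda_m}$ with $m\in S$ and $m\ge\max\{p,q\}$. Then Theorem \ref{thm:B}(c) applies.
\end{proof}

\begin{example}\label{ex:real}
For $S=3\N_0$ the space $Y$ of Corollary \ref{cor:muntz} is proper. Nevertheless, the functions $F(z,\overline z)$, $F\in Y$, are dense in $C(\B)$. To see this, let a measure $\sigma$ with compact support in $\B$ annihilate them. For $|\xi|=1$ put $P(z,\xi):=(1-|z|^2)/|1-z\cdot\overline\xi|^2$. The polarization of $P(\cdot,\xi)^{-m}$ lies in $X_{\lambda_m}\cap\HH(\Omega)=X_m^0$. So the entire function
\[
\mu\mapsto\int P(z,\xi)^\mu\,d\sigma(z)
\]
vanishes on $-3\N_0$. It is of exponential type and bounded on the imaginary axis, and these zeros violate the Blaschke condition. Hence it vanishes identically. The injectivity of Helgason's Fourier transform \cite[Chapter III]{Helgason94} gives $\sigma=0$.
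\end{example}

\section{Proof of Theorem \ref{thm:C}: domains of higher rank}\label{sec:C}

The implication (i) $\Rightarrow$ (ii) follows from Theorem \ref{thm:A} for proper subspaces. For the whole space it follows from Lemma \ref{lem:types} and Proposition \ref{prop:T}. The implication (ii) $\Rightarrow$ (iii) is trivial. We now assume that $\DD$ has rank $r\ge2$ and disprove (iii).

We begin with a construction in the plane. Consider the sector $\Lambda:=\{\zeta\in\C:|\Im\zeta|\le\Re\zeta\}$ and the functions
\[
\eta(\zeta):=\zeta e^{-\zeta}\cos\zeta,\qquad \omega(\zeta):=\exp(\zeta^2-\zeta^{3/2})\quad(\Re\zeta\ge0),
\]
where the power is the principal one. On $\Lambda$ we have $|\eta(\zeta)|\le|\zeta|$ and $\Re\zeta^{3/2}\ge\kappa|\zeta|^{3/2}$ with $\kappa=\cos(3\pi/8)>0$. On $\partial\Lambda$ we have $|e^{\zeta^2}|=1$.

\begin{lemma}\label{lem:curve}
\textup{(a)} There is an entire function $\theta_1$ of exponential type on $\C^2$ such that $\theta_1(\zeta,\eta(\zeta))=e^{-\zeta^2}$ for all $\zeta\in\C$.

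\textup{(b)} There is $k\in\N_0$ with $\int_{\partial\Lambda}\zeta^k\omega(\zeta)\,d\zeta\ne0$.
\end{lemma}

\begin{proof}
(a) We first show that
\begin{equation}\label{eq:weight}
\Re(-\zeta^2)\le1+6|\eta(\zeta)|,\qquad\zeta=x+iy\in\C.
\end{equation}
This is clear unless $|y|>\max\{1,|x|\}$. In that case $|\cos\zeta|\ge\sinh|y|\ge e^{|y|}/3$, and so
\[
y^2-x^2=(|y|+x)(|y|-x)\le2|\zeta|\,e^{|y|-x}\le6|\eta(\zeta)|.
\]

Put $\theta_2(\xi):=\xi_2-\eta(\xi_1)$. Let $\chi$ be a smooth function with compact support in $\D$ which equals $1$ near $0$. The form
\[
v:=e^{-\xi_1^2}\,\theta_2^{-1}\,\overline\partial(\chi\circ\theta_2)
\]
is smooth and $\overline\partial$--closed on $\C^2$. On the support of $\chi\circ\theta_2$ we have $|\eta(\xi_1)|\le|\xi_2|+1$. By \eqref{eq:weight}, both $e^{-\xi_1^2}(\chi\circ\theta_2)$ and $v$ are $O(e^{C|\xi|})$ for some $C$.

H\"ormander's theorem \cite[Theorem 4.4.2]{Hormander}, with the plurisubharmonic weight $C'|\xi|$ for large $C'$, gives a function $g$ with
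\[
\overline\partial g=v,\qquad\int_{\C^2}|g|^2e^{-C'|\xi|}(1+|\xi|^2)^{-2}<\infty.
\]
Then $\theta_1:=e^{-\xi_1^2}(\chi\circ\theta_2)-\theta_2\,g$ is entire. It is square integrable against an exponential weight, so it has exponential type by the mean value inequality. Near $\{\theta_2=0\}$ the function $g$ is holomorphic. Hence $\theta_1=e^{-\xi_1^2}$ on this curve.

(b) Otherwise $\int_{\partial\Lambda}e^{x\zeta}\omega(\zeta)\,d\zeta=0$ for all $x\in\R$, by termwise integration. If $\pi/4\le|\arg\zeta|\le3\pi/10$, then $\Re\zeta^2\le0$ and $\Re\zeta^{3/2}\ge|\zeta|^{3/2}\cos(9\pi/20)$. If $3\pi/10\le|\arg\zeta|\le\pi/2$, then $\Re\zeta^2\le-|\zeta|^2\cos(2\pi/5)$. So in both regions $\omega$ decays faster than any exponential, and we may move the contour to the imaginary axis. Then the Fourier transform of $y\mapsto\omega(iy)$ vanishes, which is absurd.
\end{proof}

We recall some facts about $\DD$; see \cite[Chapters II--IV]{Helgason84}. Let $W$ be the Weyl group, acting orthogonally on $\C^r$. Its invariant polynomials are freely generated by homogeneous polynomials $P_1,\dots,P_r$, of degrees $m_1,\dots,m_r$. The map $P=(P_1,\dots,P_r):\C^r\to\C^r$ is proper and surjective. Under the Harish-Chandra isomorphism, $P_j$ corresponds to an operator $\Delta_j\in\mathbf D$ of order $m_j$. These operators commute and generate $\mathbf D$. The spherical function $\phi_\xi$, $\xi\in\C^r$, satisfies $\Delta_j\phi_\xi=P_j(\xi)\phi_\xi$ and $\phi_\xi(0)=1$. It is the average of $e^{(\xi+\varrho)\cdot A}$ over the stabilizer of $0$, where $A:\DD\to\R^r$ is the Iwasawa projection and $\varrho$ is the half sum of the positive roots.

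The map $A$ extends holomorphically to the complex crown of $\DD$ \cite{Huckleberry,KS}, and the crown is $\DD\times\DD^*$ \cite{BHH,KS}. Consequently $\phi_\xi$ extends to $\DD\times\DD^*$, depends holomorphically on $\xi$, and satisfies
\begin{equation}\label{eq:spherical}
\|\phi_\xi\|_Q\le C_Qe^{C_Q|\xi|}\qquad\text{for every compact }Q\subset\DD\times\DD^*.
\end{equation}

\begin{lemma}\label{lem:symbol}
There is $\eps>0$ with the following property. Every $W$--invariant entire function $\Phi=O(e^{\eps|\xi|})$ has an expansion $\Phi=\sum_\alpha c_\alpha P^\alpha$ such that
\[
\ell_\Phi(F):=\sum_\alpha c_\alpha\,(\Delta_1^{\alpha_1}\cdots\Delta_r^{\alpha_r}f)(0),\qquad f(z)=F(z,\overline z),
\]
converges absolutely and defines a continuous functional on $\HH(\DD\times\DD^*)$.
\end{lemma}

\begin{proof}
The homogeneous part $\Phi_k$ of degree $k\ge1$ is invariant, so it is a sum of terms $c_\alpha P^\alpha$ with $\sum\alpha_jm_j=k$. Cauchy's estimates give $|\Phi_k(\xi)|\le C(e\eps|\xi|/k)^k$. The closed unit polydisk lies in the image under $P$ of a fixed ball. Hence $|c_\alpha|\le C(C_1\eps/k)^k$, with $C_1$ depending only on $\DD$.

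The $\Delta_j$ have real analytic coefficients. So they extend to holomorphic differential operators near a closed polydisk $Q\subset\DD\times\DD^*$ centered at $0$. Apply the at most $k$ factors of $\Delta^\alpha:=\Delta_1^{\alpha_1}\cdots\Delta_r^{\alpha_r}$ one after another, shrinking $Q$ each time by the fraction $1/k$ of its radius. Cauchy's estimates give $|\Delta^\alpha f(0)|\le(C_2k)^k\|F\|_Q$, with $C_2$ depending only on $\DD$. At most $(k+1)^r$ indices $\alpha$ belong to each $k$, so $\eps=1/(2C_1C_2)$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}, conclusion]
Regard $\theta_1$ and $\theta_2$ as functions on $\C^r$, and put $\theta_j(\xi):=\xi_j$ for $3\le j\le r$. The common zero set of $\theta_2,\dots,\theta_r$ is the curve
\[
\gamma(\zeta):=(\zeta,\eta(\zeta),0,\dots,0).
\]
On this curve $\theta_1=e^{-\zeta^2}$, so $\theta_1,\dots,\theta_r$ have no common zero. Let $\mathcal J$ be the family of functions
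\[
\Phi(\xi)=\prod_{\sigma\in W}\theta(\sigma\xi/N),\qquad\theta\in\operatorname{span}\{\theta_1,\dots,\theta_r\},
\]
where $N$ is so large that Lemma \ref{lem:symbol} applies to all of them. A generic $\theta$ has no zero on a given finite set. Thus the functions in $\mathcal J$ have no common zero. Define
\[
Y:=\{F\in\HH(\DD\times\DD^*):\ell_\Phi(F\circ T_g)=0\text{ for all }\Phi\in\mathcal J,\ g\in G\}.
\]
This is a closed invariant subspace. Since the $\Delta_j$ are invariant,
\begin{equation}\label{eq:conv}
\ell_\Phi(F\circ T_g)=\sum_\alpha c_\alpha(\Delta^\alpha f)(g(0)).
\end{equation}

\emph{The space $Y$ contains no non--zero elementary function.} Suppose that $F\in Y\setminus\{0\}$ is elementary, and let $\Phi\in\mathcal J$. By the identity principle, $f\ne0$. By \eqref{eq:conv}, the series $\sum c_\alpha\Delta^\alpha f$ converges pointwise to $0$. It therefore converges to $0$ in the finite dimensional space $\mathbf Df$. By commutativity the same holds with $f$ replaced by any element of $\mathbf Df$. This space contains a joint eigenvector of the $\Delta_j$, whose eigenvalues are $P_j(\xi)$ for some $\xi\in\C^r$. We get $\Phi(\xi)=0$ for all $\Phi\in\mathcal J$, a contradiction.

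\emph{The space $Y$ is not zero.} With $k$ from Lemma \ref{lem:curve}(b), put
\[
F:=\int_{\partial\Lambda}\phi_{N\gamma(\zeta)}\,\zeta^k\omega(\zeta)\,d\zeta .
\]
We have $|\gamma(\zeta)|\le2|\zeta|$ on $\Lambda$ and $|\omega(\zeta)|\le e^{-\kappa|\zeta|^{3/2}}$ on $\partial\Lambda$. By \eqref{eq:spherical} the integral converges in $\HH(\DD\times\DD^*)$, and $F(0,0)\ne0$. For $\Phi\in\mathcal J$ and $g\in G$, formula \eqref{eq:conv} gives
\[
\ell_\Phi(F\circ T_g)=\int_{\partial\Lambda}\Phi(N\gamma(\zeta))\,\phi_{N\gamma(\zeta)}(g(0))\,\zeta^k\,e^{\zeta^2}e^{-\zeta^{3/2}}\,d\zeta .
\]
The factor of $\Phi(N\gamma(\zeta))$ which belongs to $\sigma=1$ is a constant multiple of $e^{-\zeta^2}$, and it cancels $e^{\zeta^2}$. The other factors and $\phi_{N\gamma(\zeta)}(g(0))$ are entire in $\zeta$ and are $O(e^{C|\zeta|})$ on $\Lambda$. So the integrand is continuous on $\Lambda$, holomorphic in its interior, and $O(e^{C'|\zeta|-\kappa|\zeta|^{3/2}})$ there. By Cauchy's theorem the integral vanishes. Hence $F\in Y$, and (iii) fails.
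\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} C.A.~Berenstein and R.~Gay, \emph{Sur la synth\`ese spectrale dans les espaces sym\'etriques}, J. Math. Pures Appl. \textbf{65} (1986), 323--333.

\bibitem{Boas} R.P.~Boas, \emph{Entire Functions}, Academic Press (1954).

\bibitem{BHH} D.~Burns, S.~Halverscheid and R.~Hind, \emph{The geometry of Grauert tubes and complexification of symmetric spaces}, Duke Math. J. \textbf{118} (2003), 465--491.

\bibitem{DL} J.~Delsarte and J.-L.~Lions, \emph{Transmutations d'op\'erateurs diff\'erentiels dans le domaine complexe}, Comment. Math. Helv. \textbf{32} (1957), 113--128.

\bibitem{Gurevich} D.I.~Gurevich, \emph{Counterexamples to a problem of L.~Schwartz}, Funct. Anal. Appl. \textbf{9} (1975), 116--120.

\bibitem{HMR1} M.~Heins, A.~Moucha and O.~Roth, \emph{Function theory off the complexified unit circle: Fr\'echet space structure and automorphisms}, arXiv:2308.01107.

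\bibitem{HMR} M.~Heins, A.~Moucha and O.~Roth, \emph{Spectral theory of the invariant Laplacian on the disk and the sphere -- a complex analysis approach}, arXiv:2312.12900.

\bibitem{Helgason84} S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press (1984).

\bibitem{Helgason94} S.~Helgason, \emph{Geometric Analysis on Symmetric Spaces}, Amer. Math. Soc. (1994).

\bibitem{Hormander} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland (1990).

\bibitem{Huckleberry} A.~Huckleberry, \emph{On certain domains in cycle spaces of flag manifolds}, Math. Ann. \textbf{323} (2002), 797--810.

\bibitem{Kh} B.N.~Khabibullin, \emph{On the growth of entire functions of exponential type along the imaginary axis}, Mat. Sb. \textbf{180} (1989), 706--719.

\bibitem{KKS} B.N.~Khabibullin, E.G.~Kudasheva and A.E.~Salimova, \emph{Completeness of the exponential system in geometric terms of width, breadth and diameter}, arXiv:2207.07582; see also Itogi Nauki Tekh. Sovrem. Mat. Prilozh. Temat. Obz. \textbf{225} (2023), 150--159.

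\bibitem{Koornwinder} T.H.~Koornwinder, \emph{A new proof of a Paley--Wiener type theorem for the Jacobi transform}, Ark. Mat. \textbf{13} (1975), 145--159.

\bibitem{KT} I.F.~Krasichkov-Ternovskii, \emph{Invariant subspaces of analytic functions. II. Spectral synthesis on convex domains}, Math. USSR-Sb. \textbf{17} (1972), 1--29.

\bibitem{KT2} I.F.~Krasichkov-Ternovskii, \emph{Invariant subspaces of analytic functions. Analytic continuation}, Math. USSR-Izv. \textbf{7} (1973), 933--947.

\bibitem{Kroetz} B.~Kr\"otz, \emph{Domains of holomorphy for irreducible unitary representations of simple Lie groups}, Invent. Math. \textbf{172} (2008), 277--288.

\bibitem{KS} B.~Kr\"otz and R.J.~Stanton, \emph{Holomorphic extensions of representations: (II) geometry and harmonic analysis}, Geom. Funct. Anal. \textbf{15} (2005), 190--245.

\bibitem{MR} P.~Malliavin and L.A.~Rubel, \emph{On small entire functions of exponential type with given zeros}, Bull. Soc. Math. France \textbf{89} (1961), 175--206.

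\bibitem{Moucha} A.~Moucha, \emph{Spectral synthesis of the invariant Laplacian and complexified spherical harmonics}, arXiv:2312.12931.

\bibitem{DLMF} NIST Digital Library of Mathematical Functions, \url{https://dlmf.nist.gov/}.

\bibitem{Pl92} S.S.~Platonov, \emph{Spectral synthesis on symmetric spaces of rank 1}, St. Petersburg Math. J. \textbf{4} (1993), 777--788.

\bibitem{Pl95} S.S.~Platonov, \emph{Invariant subspaces of some function spaces on symmetric spaces. I}, Izv. Math. \textbf{59} (1995), 1007--1050.

\bibitem{Rudin84} W.~Rudin, \emph{Eigenspaces of the invariant Laplacian in $B$}, J. Analyse Math. \textbf{43} (1984), 136--148.

\bibitem{RudinBook} W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer (2008).

\bibitem{Schwartz} L.~Schwartz, \emph{Th\'eorie g\'en\'erale des fonctions moyenne-p\'eriodiques}, Ann. of Math. \textbf{48} (1947), 857--929.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. (1975).

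\end{thebibliography}

\end{document}
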